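# A short proof of the cubature convergence theorem for SPDEs, with the sharp weight

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dörsek, Teichmann and Velušček state that weakly symmetric cubature on Wiener space of degree $2k+1$ converges with order $k$ for stochastic evolution equations with unbounded coefficients and payoffs. We give a short proof based on one Taylor inequality and one recursion. It uses no dilation, moving frame, generator theory or cylindrical approximation, and it allows any strongly continuous semigroup. The stated estimate needs a correction: the exponent of its weight must in general be raised by exactly $2k$. We obtain the original weight whenever the derivative bound used in the original proof is valid. We also show that weak symmetry is necessary.

## 1. Setting and results

Fix $T>0$, an integer $k\ge1$ and $p\ge 2k+2$. Let $H_0\supset\dots\supset H_{k+1}=E$ be real separable Hilbert spaces with continuous inclusions. Put
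$$\rho_i(x)=(1+\|x\|_{H_i}^2)^{1/2},\qquad \rho=\rho_{k+1},\qquad \|g\|_*=\sum_{a=0}^{2k+2}\ \sup_{x\in H_0}\frac{\|D^ag(x)\|}{\rho_0(x)^{p-a}} .$$

**(H1)** The linear operator $A$ is bounded from $H_{i+1}$ to $H_i$ for $0\le i\le k$. There is a strongly continuous semigroup $S_t$ on $E$ with $S_tx=x+\int_0^tAS_sx\,ds$ in $H_k$.

**(H2)** The vector fields $V_0,\dots,V_d$ map each $H_i$ to itself. They are $C^{2k+1}$ there, with bounded derivatives of orders $1,\dots,2k+1$.

Let $B$ be a $d$-dimensional Brownian motion and $B^0_t=t$. For $x\in E$ put $P_tf(x)=\mathbb Ef(X_t)$, where $X$ is the mild solution of
$$dX_t=AX_t\,dt+\sum_{j=0}^dV_j(X_t)\circ dB^j_t,\qquad X_0=x .$$

The *degree* $|w|$ of a word $w=j_1\dots j_n$ in the letters $0,\dots,d$ is its length plus its number of zeros. For a path $z$ in $\mathbb R^d$, set $z^0_t=t$ and
$$I_w(t;z)=\int_{0<t_1<\dots<t_n<t}\circ\, dz^{j_1}_{t_1}\cdots\circ dz^{j_n}_{t_n},\qquad I_\emptyset=1 .$$

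**(H3)** The random path $\omega:[0,1]\to\mathbb R^d$ takes finitely many values, each continuous, of bounded variation and starting at $0$. It is a cubature formula of degree $2k+1$, meaning that $\mathbb EI_w(1;\omega)=\mathbb EI_w(1;B)$ for $|w|\le2k+1$. It is *weakly symmetric*, meaning that $\mathbb E\,\omega(s)=0$ for all $s$.

For $0<h\le T$ put $\omega_h(s)=\sqrt h\,\omega(s/h)$ and $\omega_h^0(s)=s$. The cubature step is $Q_hf(x)=\mathbb Ef(Y_h)$, where
$$Y_t=S_tx+\sum_{j=0}^d\int_0^tS_{t-s}V_j(Y_s)\,d\omega_h^j(s).$$

**(H4)** The payoff $f\in C^{2k+2}(H_0)$ has $\|f\|_*<\infty$. For $t\le T$, the function $P_tf$ is the restriction to $E$ of some $u_t\in C^{2k+2}(H_0)$ with $\|u_t\|_*\le M\|f\|_*$.

The estimate in question is
$$|P_Tf(x)-Q_{T/N}^Nf(x)|\le C\,N^{-k}\,\|f\|_*\,\rho(x)^q\qquad(x\in E,\ N\ge1).\tag{1}$$
Constants $C$ may depend on $q$ and on the data above, including $M$. They do not depend on $f$, $x$, $h$ or $N$.

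### Previous results

The method is due to Kusuoka [K] and Lyons and Victoir [LV], who treat bounded coefficients in finite dimensions. Hocquet and Vogler [HV] give another proof in that setting, using a sewing lemma. Bayer and Teichmann [BT] treat SPDEs, assuming that iterated derivatives of $P_tf$ are bounded on the set of reachable states.

For unbounded payoffs in infinite dimensions, the result is the main theorem of Dörsek, Teichmann and Velušček [DTV, Theorem 5.8]. I know of no simpler proof than theirs. The theorem asserts (1) with $q=p$, for pseudocontractive semigroups, integers $p>2k+2$, and $f$ in the closure of the smooth bounded cylindrical functions. All my comments refer to the arXiv version.

Their setting is a special case of ours:

- Our spaces are their $H_{\ell-k-1},\dots,H_\ell$.
- Their Assumption 5.1, with the $2k+1$ derivatives that their expansions use, gives (H2).
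- Their Assumption 5.2 gives (H4).
- Weak symmetry is announced in their abstract and enters through their stability theorem.

They use one letter for both $p$ and $N$. As a rate of convergence requires, I keep $p$ fixed and take $C$ independent of $N$. If $C$ may depend on $N$, or if $k=0$, their estimate is immediate from (2) and Lemma 2 below.

### The theorem

Define
$$L_0g(x)=Dg(x)(Ax+V_0(x)),\qquad L_jg(x)=Dg(x)V_j(x)\quad(j\ge1),\qquad L_w=L_{j_1}\cdots L_{j_n}.$$
Call a word *admissible* if it has $n\le2k+2$ letters, of which $i\le k+1$ are zeros. For such a word, $L_w$ maps $C^{2k+2}(H_0)$ into $C^{2k+2-n}(H_i)$.

**Theorem 1.** *Assume (H1)–(H4). Then (1) holds in each of the following cases.*

*(a) $q=p+2k$, with no further assumption.*

*(b) $q=p$, if $\|D^cV_j\|\le C\rho_i^{1-c}$ on $H_i$ for all $i,j$ and $2\le c\le2k+1$.*

*(c) $q\ge2$ is any exponent such that $|L_wu_t|\le C\|f\|_*\rho^q$ on $E$ for all admissible $w$ and all $t\le T$.*

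**The correction.** The proof in [DTV] obtains the condition in (c), with $q=p$, from its Corollary 3.7. So (c) gives their exact inequality whenever that step is valid.

That corollary is false in general. On $\mathbb R$, take $g=\rho^{p-1/2}$ and $V=\sin$. Then $(g'V)''$ is not $O(\rho^{p-2})$, as the corollary would require. The decay in (b) is what their Theorem 3.3 needs for these weights.

The error affects the theorem itself. Proposition 5 shows that, under their hypotheses and for every $k\ge1$, estimate (1) can fail for all $q<p+2k$. Thus **(a) is the strongest true form of (1) under their hypotheses**.

**The simplification.** The steps of the two proofs compare as follows.

| Step | In [DTV] | Here |
|---|---|---|
| Stability | A theorem for non-autonomous equations, the moving frame, and the Sz.-Nagy dilation (4.4, 4.7, 4.8) | Inequality (5) |
| Expansion of $P_h$ | The generator on a weighted space, its closedness and its powers (5.3–5.6) | Recursion (8) |
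| Expansion of $Q_h$ | Cylindrical functions, matching with powers of the generator, and density (5.7) | The same recursion |
| Function spaces | Completeness, and cylindrical approximation of Lie derivatives (2.4, 3.3) | The Leibniz rule |

As a result, we need neither pseudocontractivity nor cylindrical approximability of the payoff and the vector fields.

The outline of Taylor expansion followed by telescoping is classical [K, LV]. The use of a scale of spaces follows [BT], and cancelling the first-order term by weak symmetry is the idea of [DTV]. In (5) we compose the weight with $S_t$, which is a discrete version of the device behind the mild Itô formula [DJR].

Section 2 contains the whole proof. Section 3 only shows that the statement cannot be improved.

## 2. Proof of Theorem 1

We use the stochastic Fubini theorem, Itô's formula for $C^2$ functions of Hilbert-space-valued Itô processes [BNVW, Theorem 2.4], and standard well-posedness, as follows.

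The equation for $X$ is understood in Itô form, with nonlinear drift $V_0+\frac12\sum_{j\ge1}DV_j\,V_j$. Its coefficients have linear growth and are Lipschitz on bounded subsets of $E$. Such an equation has a unique continuous mild solution. This solution is Markov, and for every $q\ge2$,
$$P_t\rho^q\le C\rho^q\qquad(t\le T).\tag{2}$$
See [DZ, Chapters 7 and 9]. The usual cut-off reduces this to the globally Lipschitz case, since the moment bounds depend only on the linear growth constant. The equation for $Y$ has a unique continuous solution by Picard iteration.

Fix $q\ge2$ and write $\psi=\rho^q$.

### Stability

**Lemma 2.** *$Q_h^n\psi\le C\psi$ whenever $nh\le T$.*

*Proof.* All norms are those of $E$. The total variation of $\omega_h^j$ on $[0,h]$ is $O(h^{|j|/2})$, and $S_t$ is bounded on $[0,T]$. Gronwall's lemma and the equation for $Y$ therefore give
$$\rho(Y_s)\le C\rho(x),\qquad \|Y_s-S_sx\|\le C\sqrt h\,\rho(x)\qquad(s\le h).\tag{3}$$
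Since the $V_j$ are Lipschitz, it follows that
$$\Delta:=Y_h-S_hx=\sum_{j=1}^d\int_0^hS_{h-s}V_j(S_sx)\,d\omega_h^j(s)+O(h\rho(x)).\tag{4}$$
These integrands are deterministic, so the integrals have mean zero by weak symmetry. Hence
$$\|\mathbb E\Delta\|\le Ch\rho(x),\qquad \|\Delta\|^2\le Ch\rho(x)^2 .$$

We have $\|D\psi\|\le C\rho^{q-1}$ and $\|D^2\psi\|\le C\rho^{q-2}$. For $t+h\le T$, Taylor's formula gives
$$\psi(S_tY_h)\le\psi(S_{t+h}x)+D\psi(S_{t+h}x)S_t\Delta+C\rho(x)^{q-2}\|\Delta\|^2 .$$
Taking expectations,
$$Q_h(\psi\circ S_t)\le\psi\circ S_{t+h}+Ch\,\psi.\tag{5}$$
Since $Q_h$ is positive, induction on $n$ yields
$$Q_h^n\psi\le\psi\circ S_{nh}+Ch\sum_{m<n}Q_h^m\psi .$$
Now use $\psi\circ S_{nh}\le C\psi$ and the discrete Gronwall lemma. ∎

If $A$ is bounded on $E$, as for finite-dimensional equations, weak symmetry is not needed. Replace the integrand in (4) by $V_j(x)$ and use $\mathbb E\,\omega(1)=0$.

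### The error of one step

**Lemma 3.** *Let $g\in C^{2k+2}(H_0)$ satisfy $|L_wg|\le\psi$ on $E$ for all admissible $w$. Then $|Q_hg-P_hg|\le Ch^{k+1}\psi$.*

*Proof.* Fix $x\in E$. Say that $u=L_wg$ has *level* $r$ if $w$ is admissible and $|w|=2k+2-r$. If $r\ge1$, then $w$ has at most $k$ zeros and at most $2k+2-r$ letters. In that case $u\in C^r(H_k)$, and $L_ju$ has level $r-|j|$.

Both $X$ and $Y$ have the form $U_t=S_tx+\int_0^tS_{t-s}\,dZ_s$, with $Z$ an $E$-valued semimartingale starting at $0$. By Fubini's theorem and (H1), in $H_k$ we have
$$\int_0^tAU_s\,ds=(S_t-I)x+\int_0^t(S_{t-s}-I)\,dZ_s=U_t-x-Z_t .$$
So both are strong solutions in $H_k$. Put $G=L_0+\frac12\sum_{j\ge1}L_j^2$. For $u$ of level $r$, the chain rule and Itô's formula give
$$u(Y_t)=u(x)+\sum_{j=0}^d\int_0^tL_ju(Y_s)\,d\omega_h^j(s)\qquad(r\ge1),\tag{6}$$
$$P_tu(x)=u(x)+\int_0^tP_sGu(x)\,ds\qquad(r\ge2).\tag{7}$$
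The martingale terms dropped in (7) have mean zero by (2), because $|L_ju|\le\psi$.

For $z=\omega_h$ or $z=B$, consider the Taylor polynomial
$$\tau_ru(t)=\sum_{|w|<r}L_wu(x)\,I_w(t;z).$$
It vanishes for $r\le0$. For $r\ge1$, splitting off the last letter of $w$ gives
$$\tau_ru(t)=u(x)+\sum_{j=0}^d\int_0^t\tau_{r-|j|}L_ju(s)\circ dz^j_s.\tag{8}$$

*The case $z=\omega_h$.* We claim that, for $u$ of level $r\ge-1$,
$$|u(Y_t)-\tau_ru(t)|\le Ch^{r/2}\psi(x)\qquad(t\le h).$$
For $r=-1,0$ this follows from (3) and $h\le T$. For $r\ge1$, subtract (8) from (6). By induction, the $j$-th integrand is $O(h^{(r-|j|)/2}\psi(x))$. Its integrator has variation $O(h^{|j|/2})$, which proves the claim.

*The case $z=B$.* Let $r\ge2$ and $j\ge1$. By (8), the covariation of $\tau_{r-1}L_ju$ with $B^j$ is $\int\tau_{r-2}L_j^2u\,ds$. Converting (8) to Itô form and taking expectations therefore gives
$$\mathbb E\,\tau_ru(t)=u(x)+\int_0^t\mathbb E\,\tau_{r-2}Gu(s)\,ds .$$
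This is the same recursion as (7). So the difference $e_ru(t)=P_tu(x)-\mathbb E\,\tau_ru(t)$, which is linear in $u$, satisfies
$$e_ru(t)=\int_0^te_{r-2}Gu(s)\,ds .$$
At level $0$ we have $|e_0u(t)|\le C\psi(x)$ by (2). After $k+1$ integrations, $|e_{2k+2}g(h)|\le Ch^{k+1}\psi(x)$.

Thus $Q_hg(x)$ and $P_hg(x)$ lie within $Ch^{k+1}\psi(x)$ of $\mathbb E\,\tau_{2k+2}g(h)$, computed for $z=\omega_h$ and $z=B$ respectively. These two expectations are equal by (H3) and scaling. ∎

### Proof of (c)

Let $h=T/N$. On $E$,
$$Q_h^Nf-P_Tf=\sum_{n=0}^{N-1}Q_h^n\,(Q_h-P_h)\,u_{T-(n+1)h}.$$
By Lemmas 3 and 2, each term has absolute value at most $Ch^{k+1}\|f\|_*\psi$. Summing the $N$ terms gives (1). ∎

### Proof of (a) and (b)

Put $\theta=1$ in case (a) and $\theta=0$ in case (b). In either case,
$$\|D^cV_j\|\le C\rho_i^{\,1-c+\theta(c-1)_+}\quad\text{on }H_i\qquad(0\le c\le2k+1).$$
The same bound, with $\rho_{i+1}$, holds for $A+V_0:H_{i+1}\to H_i$.

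**Lemma 4.** *Let $w$ be admissible, with $n$ letters and $i$ zeros. Then on $H_i$,*
$$\|D^aL_wg\|\le C\|g\|_*\,\rho_i^{\,p-a+\theta(n+a-2)_+}\qquad(0\le a\le2k+2-n).$$

*Proof.* We use induction on $n$, the case $n=0$ being clear. The exponents are nonnegative, so $\rho_i$ may be replaced by $\rho_{i+1}$ when a zero is added.

Let $W$ be the vector field of the new first letter. By the Leibniz rule, $D^a(DL_wg\cdot W)$ is a sum of products of $D^{b+1}L_wg$ and $D^cW$ with $b+c=a$. Each product has growth exponent at most
$$p-a+\theta\big[(n+b-1)_++(c-1)_+\big]\le p-a+\theta(n+a-1)_+ .$$
This is the required exponent for $n+1$ letters. ∎

Take $a=0$ and $g=u_t$. By (H4), the condition in (c) holds with $q=p+2k\theta$. This completes the proof of Theorem 1. ∎

## 3. The statement is sharp

The examples below also satisfy the more restrictive Assumptions 5.1 and 5.2 of [DTV]. We check this once for all of them.

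Every scalar component of their vector fields is either continuous linear or smooth, bounded and cylindrical. This gives Assumption 5.1.

For a $C_b^\infty$ function $g$ of finitely many coordinates, we will have $P_tg(x)=\mathbb Eg(\Lambda_tx+\xi_t)$ with $\Lambda_t$ linear. For every finite $m$, uniformly in $t\le T$, these satisfy $\|\Lambda_tv\|_{L^m}\le C_m\|v\|$ and $\|\xi_t\|_{L^m}\le C_m$. Such functions $g$ are dense in the spaces of [DTV], and $P_t$ preserves them. Differentiating under the expectation and applying Hölder's inequality bounds $P_t$ in each of the weighted norms. Strong continuity follows from $|P_tg-g|\le C_g\sqrt t\,\rho_i$. This gives Assumption 5.2.

### The weight

**Proposition 5.** *For every $k\ge1$ there are an equation on $\mathbb R^3$ and a symmetric cubature formula of degree $2k+1$, satisfying the hypotheses of [DTV], with the following property. If $p>2k+2$ is an integer and (1) holds at $T=1$ for all $f\in C_c^\infty$, then $q\ge p+2k$.*

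*Proof.* Take $H_i=\mathbb R^3$, $d=3$, $A=0$, $V_0=0$ and
$$V_1(x)=x_1e_2,\qquad V_2(x)=\cos(x_2)\,e_3,\qquad V_3(x)=\sin(x_2)\,e_3 .$$
The Itô correction vanishes. By Lévy's characterisation of Brownian motion,
$$P_tg(x)=\mathbb E\,g(x_1,\ x_2+x_1B^1_t,\ x_3+B^2_t).$$
Below we construct a symmetric formula $\omega$ and a number $\kappa>0$ such that
$$\kappa\,\omega^1(1)\in2\pi\mathbb Z,\qquad \beta:=\mathbb E\int_0^1\sin(\kappa\omega^1)\,d\omega^3\ne0.\tag{9}$$

Run the scheme with $h=1/N$ from $x=(\kappa\sqrt N,0,0)$. After every step the second coordinate lies in $2\pi\mathbb Z$. Each step therefore adds to the third coordinate a copy of
$$N^{-1/2}\Big(\int_0^1\cos(\kappa\omega^1)\,d\omega^2+\int_0^1\sin(\kappa\omega^1)\,d\omega^3\Big).$$
The first integral is odd in $\omega$, so this increment has mean $\beta/\sqrt N$. For $f(x)=x_1^{p-1}x_3$ we obtain
$$P_1f(x)=0,\qquad Q_{1/N}^Nf(x)=(\beta/\kappa)\,x_1^p .$$

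Let $\chi\in C_c^\infty$ equal $1$ near $0$. The functions $f\chi(\cdot/R)$, $R\ge1$, have uniformly bounded norms $\|\cdot\|_*$. So (1) passes to $f$ by dominated convergence. Its right side at $x$ is $O(x_1^{q-2k})$, and letting $N\to\infty$ forces $q\ge p+2k$.

*Construction of (9) for $k=1$.* Let $\kappa=2\pi/\sqrt3$. Let $\gamma$ be piecewise linear, with values $0,\pi,0,-2\pi,0$ at the times $0,\frac13,\frac23,\frac56,1$. Then $\int_0^1\gamma=0$ and $\int_0^1\sin\gamma=4/(3\pi)$. Give equal weights to the six paths
$$\pm\sqrt3\,s\,e_1,\qquad\pm\sqrt3\,s\,e_2,\qquad\pm\big(\sqrt3\,s\,e_3+\kappa^{-1}\gamma(s)\,e_1\big).$$
For a symmetric formula, degree 3 requires only $\mathbb EI_{ij}(1;\omega)=\delta_{ij}/2$ for $i,j\ge1$. This holds because $\gamma(1)=\int_0^1\gamma=0$. Condition (9) holds with $\beta=4\sqrt3/(9\pi)$.

*Construction of (9) for general $k$.* Put $\Phi(z)=(I_w(1;z))_{|w|\le2k+1}$. We use two standard facts, in the manner of [HT]:

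- The support of the law of $\Phi(B)$ is the closure of the image of Cameron–Martin space under $\Phi$. This is the Stroock–Varadhan support theorem for iterated integrals [FV].
- The mean of an integrable random vector lies in the relative interior of the convex hull of its support.

Let $\mathcal P$ be the set of piecewise linear paths from $0$ whose first component has nonzero slopes and a rational endpoint. This set is dense in Cameron–Martin space. Hence $\mathbb E\Phi(B)$ lies in the relative interior of $K=\operatorname{conv}\Phi(\mathcal P)$.

Let $z_*$ be a polygonal path through $0$, $\sqrt2e_1$, $\sqrt2e_1+e_3$ and $e_3$. Since $\Phi(z_*)\in\overline K$, for small $\lambda>0$ we have
$$\mathbb E\Phi(B)\in\lambda\Phi(z_*)+(1-\lambda)K .$$
This gives a formula of degree $2k+1$ with weight $\lambda$ on $z_*$ and all other paths in $\mathcal P$. Multiplying by an independent random sign makes it symmetric, and preserves both its degree and $\beta$.

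The paths in $\mathcal P$ contribute $O(1/\kappa)$ to $\beta$, so
$$\beta=\lambda\sin(\sqrt2\,\kappa)+O(1/\kappa).$$
Let $m$ be a common denominator of the endpoints $\omega^1(1)$. Since $\sqrt2$ is irrational, $\sin(\sqrt2\,\kappa)$ does not tend to $0$ along $\kappa\in2\pi m\mathbb N$. Some such $\kappa$ therefore satisfies (9). ∎

### Weak symmetry

Not every cubature formula is weakly symmetric. An example of degree 3 is given by the two paths $\pm s+\sin2\pi s$, with equal weights.

**Proposition 6.** *Let $\omega$ be a cubature formula of degree at least 1 that is not weakly symmetric. Then there are a linear equation satisfying (H1) and (H2) with $S_t$ unitary, a linear payoff $f$ satisfying (H4), and a point $x\in E$, such that $Q_{1/N}^Nf(x)$ is unbounded in $N$.*

*Proof.* We may assume $\bar\omega=\mathbb E\,\omega^1\not\equiv0$. The real measure $d\bar\omega$ is nonzero, has no atoms and has total mass zero. Hence, for some integer $m\ge1$,
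$$c=\int_0^1e^{2\pi\mathrm i ms}\,d\bar\omega(s)\ne0 .$$

Let $H_i$ be the space of sequences $(x_n)_{n\ge1}$ in $\mathbb C^2$ with $\sum n^{2i}|x_n|^2<\infty$, viewed as a real Hilbert space. On the $n$-th block put
$$A=\begin{pmatrix}0&0\\0&2\pi\mathrm i n\end{pmatrix},\qquad V_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},$$
and let the other fields vanish. Then $\mathbb EX_t=e^{t/2}S_tx$, so (H4) holds for every continuous linear $f$ on $H_0$.

Let $h=1/N$, and let $M_N$ be the linear map $x\mapsto\mathbb EY_h$. On the block $n=mN$ we have $S_h=I$. Formula (4), which did not use weak symmetry, shows that on this block
$$M_N=I+N^{-1/2}\begin{pmatrix}0&c\\\bar c&0\end{pmatrix}+O(N^{-1}).$$
This matrix has an eigenvalue $1+(|c|+o(1))N^{-1/2}$. For large $N$, therefore,
$$\|M_N^N\|_{E\to H_0}\ge(mN)^{-k-1}e^{|c|\sqrt N/2}\longrightarrow\infty .$$
Applying the uniform boundedness principle twice gives $x\in E$ and $f\in H_0^*$ for which $Q_{1/N}^Nf(x)=f(M_N^Nx)$ is unbounded. ∎
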